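\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\title[Boundedness of the highest norm: a short proof]{A short proof of uniform boundedness of the highest norm for 2D quasilinear wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Li and Xu proved that small compactly supported solutions of two-dimensional quasilinear wave equations with a strong null condition have bounded highest order energy. We give a short proof of their theorem. Multiplying the unknown of the linearized equation by $1-a^l\pa_l u$, for a suitable constant vector $a$, cancels the only critical term. A single ghost weight estimate then shows that the linearized equation obeys the same energy inequality as the free wave equation, and the theorem follows by a standard bootstrap.
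\end{abstract}

\maketitle

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\square u=N(u,u),\qquad t>2,\quad x\in\R^2,\\
(u,\pa_tu)|_{t=2}=(\varepsilon f_1,\varepsilon f_2),
\end{cases}
\qquad\text{where } N(f,h)=g^{kij}\pa_kf\,\pa_{ij}h .
\end{equation}
We write $\square=\pa_{tt}-\Delta$ and $\pa_0=\pa_t$, and sum repeated indices over $0,1,2$. The real constants $g^{kij}=g^{kji}$ obey the strong null condition of Cheng, Li and Xu \cite{CLX}: for every $\omega=(-1,\cos\theta,\sin\theta)$,
\begin{align}
g^{kij}\omega_k\omega_i\omega_j&=0,\label{null1}\\
(g^{1ij}\omega_2-g^{2ij}\omega_1)\,\omega_i\omega_j&=0.\label{null2}
\end{align}
A model case is $\square u=\pa_t(|\pa_tu|^2-|\nabla u|^2)$. Our aim is a short proof of the main theorem of \cite{CLX}.

\begin{thm}\label{thm:main}
Assume \eqref{null1}--\eqref{null2}. Let $m\ge5$, and let $(f_1,f_2)\in H^{m+1}(\R^2)\times H^m(\R^2)$ be supported in $\{|x|\le1\}$. There is $\varepsilon_0>0$, depending only on $g^{kij}$ and $\|f_1\|_{H^{m+1}}+\|f_2\|_{H^m}$, such that for $0\le\varepsilon<\varepsilon_0$ the problem \eqref{eq} has a unique global solution, and
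\begin{equation}\label{bound}
\sup_{t\ge2}\sum_{|\alpha|\le m}\|\pa\Gamma^\alpha u(t)\|_{L^2(\R^2)}<\infty,
\qquad \Gamma=\{\pa_t,\pa_1,\pa_2,\pa_\theta,t\pa_t+r\pa_r\}.
\end{equation}
The bound remains true if the Lorentz boosts are added to $\Gamma$.
\end{thm}

Global existence under \eqref{null1} alone is due to Alinhac \cite{Al}, whose ghost weight method allows the highest norm to grow like a small power of $t$. Cai, Lei and Masmoudi \cite{CLM} removed the growth for the model case by passing to a fully nonlinear equation. The proof of Theorem \ref{thm:main} in \cite{CLX} localizes the critical integral near the light cone, integrates by parts in $\pa_t+\pa_r$, substitutes the equation, and estimates the resulting terms by further integrations by parts. Two proofs need only \eqref{null1}. Dong, LeFloch and Lei \cite{DLL} combine the energy on hyperboloids with a quasilinear conformal energy, and then return to flat slices. Li \cite{Li} supplements the method of \cite{CLX} with a Littlewood--Paley estimate for a nonlocal energy carrying $m+1$ vector fields.

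Our proof uses one energy, on flat slices, with no cut-off. It rests on an estimate for the linearized operator
\[
\cL v=\square v-N(u,v)-N(v,u).
\]
Put $r=|x|$, $\sigma=t-r$ and $\cK=\{t\ge2,\ \sigma\ge1\}$, and let $T=\nabla+\frac xr\pa_t$ be the derivatives tangent to the outgoing cones. We call a function on $[2,t_*)\times\R^2$ \emph{admissible} if it is smooth and vanishes outside $\cK$.

\begin{thm}[Energy inequality without loss]\label{thm:lin}
Assume \eqref{null1}--\eqref{null2}. There are $\delta,C>0$, depending only on $g^{kij}$, with the following property. If $u$ is an admissible solution of $\square u=N(u,u)$ and
\begin{equation}\label{hyp}
|\pa u|+\sigma|\pa^2u|\le\delta\,t^{-\frac12}\sigma^{-\frac12},\qquad
|Tu|+\sigma|T\pa u|\le\delta\,t^{-\frac32}\sigma^{\frac12}\qquad\text{in }\cK,
\end{equation}
then every admissible $v$ satisfies
\[
\|\pa v(t)\|_2\le C\|\pa v(2)\|_2+C\int_2^t\|\cL v(s)\|_2\,ds,\qquad 2\le t<t_*.
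\]
\end{thm}

The argument has three steps.

Step 1. The critical term. The ghost weight handles the operator $P=\square-N(u,\cdot)$ without loss. The growth comes from $N(v,u)$, which has size $t^{-1/2}|Tv|$ near the light cone. After $|Tv|^2$ is absorbed, it leaves the nonintegrable term $t^{-1}\|\pa v\|_2^2$.

Step 2. An integrating factor. Let $Q(f,h)=\pa_tf\,\pa_th-\nabla f\cdot\nabla h$. Under \eqref{null2} the critical term equals $2Q(v,\phi)$ plus a cubic term, where $\phi=a^l\pa_lu$ for a constant vector $a$. The product rule therefore cancels it in the equation for
\[
w=(1-\phi)v .
\]
What remains has size $t^{-1}|Tw|$, and leaves the integrable term $t^{-2}\|\pa w\|_2^2$.

Step 3. Commutation. For $v=\Gamma^\alpha u$, both top order terms are contained in $\cL v$. The other terms are $O(t^{-3/2})$ in $L^2$, so Theorem \ref{thm:lin} closes the estimate.

\begin{rem}
Removing $Q$ by a change of unknown is an old device, going back to Nirenberg's exponential substitution (see \cite{K80}). The closest use of it that we know is by Hou, Yin and Yuan \cite{HYY1,HYY2}. They eliminate such terms with good unknowns for two-dimensional quasilinear equations in exterior domains, and in \cite{HYY2} they apply the product rule to the quasilinear operator to avoid a loss of derivatives, as we do. Lemma \ref{lem:struct} is a bilinear version of part of the classification in \cite[Theorem 1.2]{CLX}, with a different proof. Lemma \ref{lem:ghost} is Alinhac's estimate, with the cancellation used in \cite[Section 4.2]{CLX}. Our contribution is the observation that one substitution in the linearized equation gives Theorem \ref{thm:lin}, and with it the uniform bound.
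\end{rem}

\begin{rem}
Unlike \cite{CLX,Li}, we use the Lorentz boosts to obtain decay. This requires no extra hypothesis, since the data have compact support, and the boosts play no part in Theorem \ref{thm:lin}. We do need \eqref{null2}, so we do not recover the results of \cite{DLL,Li} for general null forms.
\end{rem}

Section 2 recalls the standard vector field estimates. Theorem \ref{thm:lin} is proved in Section 3 and Theorem \ref{thm:main} in Section 4. The only results quoted without proof are the Klainerman--Sobolev inequality and the local theory.

\section{Preliminaries}

\subsection*{Notation}
Let $\eta=\operatorname{diag}(1,-1,-1)$, so that $\square=\eta^{ij}\pa_{ij}$ and $Q(f,h)=\eta^{ij}\pa_if\,\pa_jh$. For $r>0$ set
\[
\omega=(-1,x_1/r,x_2/r),\qquad T_i=\pa_i+\omega_i\pa_t .
\]
Then $T_0=0$, $T=(T_1,T_2)$ and $T_i\sigma=0$. Pointwise estimates are always stated in $\cK$, where $1\le\sigma\le t$. The letter $Z$ denotes any of the fields
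\[
\pa_0,\ \pa_1,\ \pa_2,\quad \pa_\theta=x_1\pa_2-x_2\pa_1,\quad L_0=t\pa_t+r\pa_r,\quad L_i=x_i\pa_t+t\pa_i\quad(i=1,2).
\]
We write $Z^\alpha$ for a product of $|\alpha|$ of them in any order, and $|Zf|$ for the sum of $|Zf|$ over the seven fields. Each $[Z,\pa_i]$ is a constant linear combination of the $\pa_j$. For admissible $u$ define
\[
E_n(t)=\sum_{|\alpha|\le n}\|\pa Z^\alpha u(t)\|_2,\qquad
U_n=\sum_{|\alpha|\le n}\bigl(|\pa Z^\alpha u|+\sigma^{-1}|Z^\alpha u|\bigr).
\]
A \emph{null form} is an expression $\tilde N(f,h)=c^{kij}\pa_kf\,\pa_{ij}h$ with constant coefficients satisfying \eqref{null1}. Constants implicit in $\lesssim$ depend only on the coefficients and on the number of vector fields involved.

\begin{lem}[Null forms]\label{lem:null}
For a null form $\tilde N$ with coefficients $c^{kij}$,
\begin{align*}
|\tilde N(f,h)|&\lesssim|Tf||\pa^2h|+|\pa f||T\pa h|,\\
|c^{kij}\pa_kf\,\pa_ih\,\pa_jv|&\lesssim|Tf||\pa h||\pa v|+|\pa f||Th||\pa v|+|\pa f||\pa h||Tv|.
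\end{align*}
Also $|Q(f,h)|\lesssim|Tf||\pa h|+|\pa f||Th|$.
\end{lem}
\begin{proof}
Substitute $\pa_i=T_i-\omega_i\pa_t$ and $\pa_{ij}=T_i\pa_j-\omega_iT_j\pa_t+\omega_i\omega_j\pa_{tt}$. The term containing no $T$ has the factor $c^{kij}\omega_k\omega_i\omega_j=0$, or $\eta^{ij}\omega_i\omega_j=0$ in the case of $Q$.
\end{proof}

\begin{lem}[Commutation]\label{lem:comm}
Let $\square u=N(u,u)$, $m\ge1$ and $|\alpha|\le m$. Then $\cL Z^\alpha u$ is a finite sum of null forms $\tilde N(Z^\beta u,Z^\gamma u)$ with $|\beta|+|\gamma|\le m$ and $|\beta|,|\gamma|\le m-1$.
\end{lem}
\begin{proof}
We have $\square Z=(Z+c_Z)\square$, where $c_Z=2$ for $Z=L_0$ and $c_Z=0$ otherwise. Write $[Z,\pa_i]=M_i^l\pa_l$. For any null form $\tilde N$,
\[
Z\tilde N(f,h)=\tilde N(Zf,h)+\tilde N(f,Zh)+\tilde N'(f,h),
\]
where the symbol of $\tilde N'$ is the derivative of $c^{kij}\xi_k\xi_i\xi_j$ along the vector field $\xi\mapsto M\xi$. This field is tangent to the light cone, because $[Z,\square]$ is a multiple of $\square$. Hence $\tilde N'$ is a null form. By induction on $|\alpha|\ge1$, the function $\square Z^\alpha u$ equals $N(Z^\alpha u,u)+N(u,Z^\alpha u)$ plus null forms $\tilde N(Z^\beta u,Z^\gamma u)$ with $|\beta|+|\gamma|\le|\alpha|$ and $|\beta|,|\gamma|<|\alpha|$. For $|\alpha|=0$ we have $\cL u=-N(u,u)$.
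\end{proof}

\begin{lem}[Hardy and decay estimates]\label{lem:decay}
For admissible $f$ and $u$,
\begin{gather}
\|\sigma^{-1}f\|_2\le2\|\pa_rf\|_2,\label{hardy}\\
\sigma|\pa f|+t|Tf|\lesssim|Zf|,\label{vf}\\
\|U_n\|_2\lesssim E_n,\qquad U_n\lesssim t^{-\frac12}\sigma^{-\frac12}E_{n+2}.\label{U}
\end{gather}
In particular \eqref{hyp} holds as long as $E_3$ is sufficiently small.
\end{lem}
\begin{proof}
Since $\pa_r\sigma^{-1}=\sigma^{-2}$, on each ray we have
\[
\int\sigma^{-2}f^2\,r\,dr=-\int\sigma^{-1}(f^2+2rf\pa_rf)\,dr\le2\int\sigma^{-1}|f||\pa_rf|\,r\,dr .
\]
Cauchy--Schwarz gives \eqref{hardy} (cf.\ \cite{Lin}), and hence the first part of \eqref{U}. The estimate \eqref{vf} follows from $\pa_i=T_i-\omega_i\pa_t$ and
\[
(t^2-r^2)\pa_t=tL_0-x_1L_1-x_2L_2,\qquad tT_i=L_i+\sigma\omega_i\pa_t\quad(i=1,2).
\]
The Klainerman--Sobolev inequality (\cite{K85}, \cite[Proposition 6.5.1]{Hor}) states that
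\[
(1+t+r)^{\frac12}(1+|t-r|)^{\frac12}|f(t,x)|\lesssim\sum_{|\beta|\le2}\|Z^\beta f(t)\|_2 .
\]
Thus $|\pa Z^\alpha u|\lesssim t^{-1/2}\sigma^{-1/2}E_{n+2}$ for $|\alpha|\le n$. Integrating in $r$ from the boundary $r=t-1$ gives $|Z^\alpha u|\lesssim t^{-1/2}\sigma^{1/2}E_{n+2}$, which completes \eqref{U}. Finally, \eqref{vf} applied to $u$ and $\pa u$ gives
\[
|\pa u|+\sigma|\pa^2u|\lesssim U_1,\qquad |Tu|+\sigma|T\pa u|\lesssim t^{-1}\sigma U_1,
\]
and the last assertion follows from \eqref{U} with $n=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:lin}}

\subsection{The strong null condition}
\begin{lem}\label{lem:struct}
Under \eqref{null1}--\eqref{null2} there are constants $a^l$, $b^k$ such that, for all $f$ and $h$,
\begin{equation}\label{struct}
N(f,h)=2Q(f,a^l\pa_lh)+b^k\pa_kf\,\square h .
\end{equation}
\end{lem}
\begin{proof}
The functions $A^k(\theta)=g^{kij}\omega_i\omega_j$ are real trigonometric polynomials of degree at most $2$. Conditions \eqref{null1}--\eqref{null2} say that $A^1+\mathrm iA^2=e^{\mathrm i\theta}A^0$. This forces $A^0$ to have degree at most $1$, so $A^0=-2a^l\omega_l$ for some constants $a^l$. It follows that $A^k=2(a^l\omega_l)\eta^{kj}\omega_j$ for $k=0,1,2$. Hence the quadratic form
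\[
g^{kij}\xi_i\xi_j-2(a^l\xi_l)\eta^{kj}\xi_j
\]
vanishes on the light cone, and so equals $b^k\eta^{ij}\xi_i\xi_j$ for a constant $b^k$. Replace $\xi$ by $\pa$, apply the result to $h$, and multiply by $\pa_kf$.
\end{proof}

\subsection{The quasilinear piece}
From now on $u$ is as in Theorem \ref{thm:lin}, with $\delta$ small. Set
\[
G^{ij}=\eta^{ij}-g^{kij}\pa_ku,\qquad P=G^{ij}\pa_{ij}=\square-N(u,\cdot).
\]
We take the ghost weight $\mu=1+\sigma^{-1}$ and put $H^{ij}=\mu G^{ij}$. In $\cK$ we have $1\le\mu\le2$, $\pa_t\mu=-\sigma^{-2}$ and $T_i\mu=0$.

\begin{lem}\label{lem:ghost}
For admissible $w$ let $\cE(t)=\int(2H^{0j}\pa_jw\,\pa_tw-H^{ij}\pa_iw\,\pa_jw)\,dx$. Then $\cE$ is comparable to $\|\pa w\|_2^2$, and
\begin{equation}\label{ghost}
\cE'+\tfrac12\|\sigma^{-1}Tw\|_2^2\le Ct^{-\frac32}\|\pa w\|_2^2+4\|Pw\|_2\|\pa w\|_2 .
\end{equation}
\end{lem}
\begin{proof}
The integrand of $\cE$ is $\mu(1+O(\delta))|\pa w|^2$, which gives the first claim. Since $H$ is symmetric,
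\[
2\mu\,\pa_tw\,Pw=\pa_i(2H^{ij}\pa_jw\,\pa_tw)-\pa_t(H^{ij}\pa_iw\,\pa_jw)+B,
\]
where $B=(\pa_tH^{ij})\pa_iw\,\pa_jw-2(\pa_iH^{ij})\pa_jw\,\pa_tw$. Write $\pa_iH^{ij}=T_iH^{ij}-\omega_i\pa_tH^{ij}$ and complete the square:
\[
B=(\pa_tH^{ij})T_iw\,T_jw-\omega_i\omega_j(\pa_tH^{ij})(\pa_tw)^2-2(T_iH^{ij})\pa_jw\,\pa_tw .
\]
By \eqref{null1}, $\omega_i\omega_jH^{ij}=-\mu g^{kij}\omega_i\omega_jT_ku$, and $\omega$ does not depend on $t$. Using \eqref{hyp} and $1\le\sigma\le t$, we therefore get
\begin{gather*}
|\pa_tH^{ij}+\sigma^{-2}\eta^{ij}|\lesssim\sigma^{-2}|\pa u|+|\pa^2u|\lesssim\delta\sigma^{-2},\\
|\omega_i\omega_j\pa_tH^{ij}|+|T_iH^{ij}|\lesssim\sigma^{-2}|Tu|+|T\pa u|\lesssim t^{-\frac32}.
\end{gather*}
As $\eta^{ij}T_iw\,T_jw=-|Tw|^2$, it follows that $B\ge\frac12\sigma^{-2}|Tw|^2-Ct^{-3/2}|\pa w|^2$. Integrating in $x$ gives \eqref{ghost}; this is legitimate because $\mu$ is Lipschitz.
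\end{proof}

\subsection{The main piece}
Let $v$ be admissible, and put
\[
\phi=a^l\pa_lu,\qquad w=(1-\phi)v .
\]
By \eqref{hyp} we have $|\phi|+\sigma|\pa\phi|\lesssim\delta$. So \eqref{hardy} gives $\|\pa w-\pa v\|_2\lesssim\delta\|\pa v\|_2$, and the norms $\|\pa w\|_2$ and $\|\pa v\|_2$ are comparable.

Differentiating the equation for $u$ gives $P\phi=N(\phi,u)$. By \eqref{struct} and the product rule,
\begin{align*}
Pv&=\cL v+N(v,u)=\cL v+2Q(\phi,v)+b^k\pa_kv\,N(u,u),\\
Pw&=(1-\phi)Pv-2Q(\phi,v)+2g^{kij}\pa_ku\,\pa_i\phi\,\pa_jv-vP\phi .
\end{align*}
When the first line is inserted in the second, the quadratic terms $2Q(\phi,v)$ cancel. Thus $Pw=(1-\phi)\cL v+F$, where
\[
F=-2\phi\,Q(\phi,v)+2g^{kij}\pa_ku\,\pa_i\phi\,\pa_jv+(1-\phi)b^k\pa_kv\,N(u,u)-vN(\phi,u).
\]
Every term of $F$ has at least two factors involving $u$. Lemma \ref{lem:null} and \eqref{hyp} give
\begin{align*}
|F|&\lesssim|\pa u||\pa^2u||Tv|+\bigl(|Tu||\pa^2u|+|\pa u||T\pa u|\bigr)|\pa v|+|T\pa u||\pa^2u||v|\\
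&\lesssim t^{-1}\sigma^{-2}|Tv|+t^{-2}\bigl(|\pa v|+\sigma^{-1}|v|\bigr).
\end{align*}
Moreover $(1-\phi)Tv=Tw+vT\phi$, so $|Tv|\lesssim|Tw|+t^{-3/2}|v|$. Using \eqref{hardy} once more, we obtain
\[
\|Pw\|_2\lesssim\|\cL v\|_2+t^{-1}\|\sigma^{-1}Tw\|_2+t^{-2}\|\pa w\|_2 .
\]
We insert this in \eqref{ghost} and use
\[
Ct^{-1}\|\sigma^{-1}Tw\|_2\|\pa w\|_2\le\tfrac12\|\sigma^{-1}Tw\|_2^2+\tfrac12C^2t^{-2}\|\pa w\|_2^2 .
\]
The result is
\[
\cE'\le Ct^{-\frac32}\cE+C\|\cL v\|_2\,\cE^{\frac12}.
\]
Since $t^{-3/2}$ is integrable and $\cE^{1/2}$ is comparable to $\|\pa v\|_2$, Gronwall's inequality proves Theorem \ref{thm:lin}.\qed

\section{Proof of Theorem \ref{thm:main}}
We use the classical local theory in the following form (see \cite{HKM}, \cite[Section 6.4]{Hor} and \cite[Chapter I]{So}). There is $c>0$, depending only on $g^{kij}$, such that for data as in Theorem \ref{thm:main} with $\|\pa u(2)\|_\infty<c$, the problem \eqref{eq} has a solution on a maximal interval $[2,t_*)$ on which $|\pa u|<c$ and
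\[
\pa_t^ju\in C([2,t_*);H^{m+1-j}),\qquad 0\le j\le m+1 .
\]
It is the only $C^2$ solution on this interval, it vanishes outside $\cK$, and it is smooth if the data are. If $|\pa u|\le c/2$ and $\pa^2u$ is bounded on $[2,t_*)\times\R^2$, then $t_*=\infty$.

Put $\kappa_m=\varepsilon(\|f_1\|_{H^{m+1}}+\|f_2\|_{H^m})$. At $t=2$ the coefficients of the fields $Z$ are bounded on the support of $u$. Higher time derivatives are found by solving the equation for $\pa_{tt}u$, whose coefficient $G^{00}$ is close to $1$. Sobolev product estimates then give $E_m(2)\le C\kappa_m$, where $C$ depends on $g^{kij}$, $m$ and an upper bound for $\kappa_m$.

\subsection{Smooth data}
In this case $u$ is admissible. By Lemma \ref{lem:null} and \eqref{vf}, each term in Lemma \ref{lem:comm} satisfies
\[
|\tilde N(Z^\beta u,Z^\gamma u)|\lesssim t^{-1}\sigma^{-1}|ZZ^\beta u|\,|Z\pa Z^\gamma u|\lesssim t^{-1}U_{|\beta|+1}U_{|\gamma|+1}.
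\]
Both indices on the right are at most $m$, and the smaller is at most $\lfloor m/2\rfloor+1$. We bound the corresponding factor in $L^\infty$ and the other in $L^2$. By \eqref{U},
\[
\|\cL Z^\alpha u\|_2\lesssim t^{-\frac32}E_{m'}E_m,\qquad |\alpha|\le m,\quad m'=\lfloor m/2\rfloor+3 .
\]
As long as $E_3$ stays small, Lemma \ref{lem:decay} allows us to apply Theorem \ref{thm:lin} to each $v=Z^\alpha u$. This yields
\begin{equation}\label{final}
E_m(t)\lesssim E_m(2)+\int_2^ts^{-\frac32}E_{m'}(s)E_m(s)\,ds .
\end{equation}

If $m=5$ or $6$, then $m'=m$. For $\kappa_m$ small, \eqref{final} gives $E_m(t)\le C_1\kappa_m+C_1\sup_{[2,t]}E_m^2$, where we may assume $E_m(2)\le C_1\kappa_m$. If $\kappa_m$ is small enough, the bound $E_m\le4C_1\kappa_m$ on $[2,t]$ thus improves to $E_m\le2C_1\kappa_m$. By continuity the latter holds on $[2,t_*)$. Then $|\pa u|+|\pa^2u|\lesssim\kappa_m$ by \eqref{U}, and so $t_*=\infty$.

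If $m\ge7$, we choose $\varepsilon_0$ so that the case $m=6$ applies, which is possible since $\kappa_6\le\kappa_m$. Now $6\le m'<m$. Hence \eqref{final}, Gronwall's inequality and induction on $m$ bound $\sup_{t\ge2}E_m$ in terms of $g^{kij}$, $m$ and an upper bound for $\kappa_m$.

\subsection{General data}
By a slight contraction followed by mollification, we approximate $(f_1,f_2)$ in $H^{m+1}\times H^m$ by smooth data supported in the unit disk. The corresponding solutions are global, with $E_m$ bounded uniformly in $t$ and along the sequence. They are therefore bounded in $H^{m+1}((2,t)\times\R^2)$ for every $t$. A subsequence converges in $C^2_{\rm loc}$ to a global solution of \eqref{eq} with $|\pa u|+|\pa^2u|$ uniformly small. By uniqueness this limit extends the maximal solution, and the continuation criterion gives $t_*=\infty$. The bound on $E_m$ passes to the limit for almost every $t$ by weak lower semicontinuity, and then holds for all $t$ by continuity. Every $\Gamma^\alpha$ is one of the $Z^\alpha$, so \eqref{bound} follows, with or without the boosts.\qed

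\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{CLM} Y. Cai, Z. Lei and N. Masmoudi, Global well-posedness for 2D nonlinear wave equations without compact support, \emph{J. Math. Pures Appl.} 114 (2018), 211--234.

\bibitem{CLX} X. Cheng, D. Li and J. Xu, Uniform boundedness of highest norm for 2D quasilinear wave, arXiv preprint, April 2021.

\bibitem{DLL} S. Dong, P. G. LeFloch and Z. Lei, The top-order energy of quasilinear wave equations in two space dimensions is uniformly bounded, arXiv:2103.07867.

\bibitem{Hor} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, Berlin, 1997.

\bibitem{HYY1} F. Hou, H. Yin and M. Yuan, Global smooth solutions of 2-D quadratic quasilinear wave equations with null conditions in exterior domains, arXiv:2411.06984.

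\bibitem{HYY2} F. Hou, H. Yin and M. Yuan, Long time smooth solutions of 2-D quadratic quasilinear wave equations in exterior domains with Neumann boundary conditions, arXiv:2602.14019.

\bibitem{HKM} T. J. R. Hughes, T. Kato and J. E. Marsden, Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 273--294.

\bibitem{K80} S. Klainerman, Global existence for nonlinear wave equations, \emph{Comm. Pure Appl. Math.} 33 (1980), 43--101.

\bibitem{K85} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, \emph{Comm. Pure Appl. Math.} 38 (1985), 321--332.

\bibitem{Li} D. Li, Uniform estimates for 2D quasilinear wave, arXiv:2106.06419.

\bibitem{Lin} H. Lindblad, On the lifespan of solutions of nonlinear wave equations with small initial data, \emph{Comm. Pure Appl. Math.} 43 (1990), 445--472.

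\bibitem{So} C. D. Sogge, \emph{Lectures on Non-Linear Wave Equations}, 2nd ed., International Press, Boston, 2008.

\end{thebibliography}

\end{document}
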